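\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\fmf}{$F$-mul\-ti\-pli\-city free}
\newcommand{\qs}{\mathcal{S}}
\newcommand{\run}{\operatorname{run}}
\newcommand{\com}{\operatorname{com}}
\newcommand{\set}{\operatorname{set}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Multiplicity free quasisymmetric Schur functions]{The classification of multiplicity free quasisymmetric Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05; Secondary 05A15}
\keywords{composition tableaux, descent sets, multiplicity free, quasisymmetric Schur function}

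\begin{abstract}
We determine every composition whose quasisymmetric Schur function is multiplicity free in the fundamental basis. Equivalently, we find all shapes whose standard composition tableaux are determined by their descent sets. This solves a problem of Bessenrodt and van Willigenburg. The answer is an explicit table with nine states, against which the composition is read once. We deduce that parts larger than $6$ may be replaced by $6$, and that the number of such compositions of $n$ has a rational generating function and grows like $\rho^n$, where $\rho\approx1.785$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The quasisymmetric Schur functions $\qs_\alpha$ of Haglund, Luoto, Mason and van Willigenburg \cite{QS} form a basis of the algebra of quasisymmetric functions that refines the Schur functions. They expand positively in Gessel's fundamental basis \cite{Gessel}. The coefficients count standard composition tableaux with a given descent set, and they are also the composition multiplicities of the $0$-Hecke modules constructed in \cite{TvW}. A quasisymmetric function is called \emph{\fmf} if each of its coefficients in the fundamental basis is $0$ or $1$.

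Bessenrodt and van Willigenburg \cite{BvW} classified the \fmf\ Schur and skew Schur functions. For $\qs_\alpha$ they settled three cases: the expansion has at most two terms, $\alpha$ has at most two parts, or all rearrangements of $\alpha$ are required to be \fmf\ at once. They left the general classification as their first open problem. Cheek \cite{Cheek} continued this work, showing that multiplicity survives when parts are appended or prepended, and that its absence survives when certain staircase-like shapes are appended. To our knowledge that thesis also settles compositions with no part equal to $1$, and conjectures a general answer. We have not had access to its full text, so we have not compared our answer with the conjecture, and we claim no novelty when no part equals $1$. In related directions, McNamara \cite{McNamara} compared the supports of \fmf\ skew Schur functions, and Cho and van Willigenburg \cite{CvW} studied the analogous question for key polynomials.

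Here we classify the \fmf\ $\qs_\alpha$ with no hypothesis on $\alpha$. The difficulty lies in the parts equal to $1$. Rows on opposite sides of such a part can interact, and they can do so at any distance, so that no finite list of forbidden factors gives the answer. We show that only a bounded amount of information passes across a part equal to $1$, and we determine what it is.

The paper is organized as follows. Section~\ref{sec:background} translates the problem into one about words. The classification is stated in Section~\ref{sec:main} as Theorem~\ref{the:main}. Section~\ref{sec:mult} exhibits the multiplicities that we need, and Section~\ref{sec:free} treats the multiplicity free families and completes the proof. In Section~\ref{sec:count} we count the resulting compositions, and Section~\ref{sec:further} records what remains open.

\section{Background and preliminaries}\label{sec:background}
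\subsection{Compositions and quasisymmetric Schur functions}
A \emph{composition} $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ of $n=|\alpha|$ is a possibly empty list of positive integers with sum $n$. We write $\ell(\alpha)=\ell$ for its length, $\alpha^*$ for its reverse, $\alpha\cdot\beta$ for concatenation, and $1^b$ for $b$ consecutive ones. A \emph{factor} is a list of consecutive parts. Put $\set(\alpha)=\{\alpha_1+\cdots+\alpha_i\mid 1\le i<\ell\}$. The \emph{fundamental quasisymmetric function} $F_\alpha$ is the sum of $x_{i_1}\cdots x_{i_n}$ over all $i_1\le\cdots\le i_n$ with $i_j<i_{j+1}$ for $j\in\set(\alpha)$.

We use the description of tableaux by chains \cite[Proposition 2.11]{SQS}. Build the diagram of $\alpha$ from $\emptyset$ one cell at a time, each step either prepending a part $1$ or adding $1$ to the leftmost part of some given size. Labelling the cells $n,n-1,\ldots,1$ as they arrive gives a \emph{standard composition tableau} $T$ of shape $\alpha$. Its \emph{descent set} consists of those $i$ for which $i+1$ lies weakly to the right of $i$. Let $\com(T)$ be the composition of $n$ corresponding to this set. Then
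$$\qs_\alpha=\sum_T F_{\com(T)},$$
summed over all standard composition tableaux of shape $\alpha$.

\subsection{Column words}
From now on we work with the reversed composition $\beta=\alpha^*$, and call its parts \emph{rows}. Positive integers, called \emph{letters}, act on compositions as follows.
\begin{itemize}
\item The letter $1$ creates a new row of length $1$ at the right end.
\item A letter $k\ge2$ lengthens the rightmost row of length $k-1$ to length $k$. It can be applied only if there is such a row.
\end{itemize}
Words act from left to right, and $W(\beta)$ is the set of words taking $\emptyset$ to $\beta$. A row is \emph{complete} once it has reached its final length.

A word $w$ has an \emph{ascent} at $i$ if $w_i<w_{i+1}$. Its \emph{runs} are its maximal strictly increasing factors, which we separate by bars, and $\run(w)$ is the list of their lengths. Reading the columns of $n,n-1,\ldots,1$ is a bijection from the tableaux of shape $\alpha$ to $W(\alpha^*)$. Under it, $i$ is a descent exactly when $n-i$ is not an ascent. Hence
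\begin{equation}\label{eq:words}
\qs_\alpha=\sum_{w\in W(\alpha^*)}F_{\run(w)^*}.
\end{equation}

\begin{example}
We have $W(3,1)=\{123|1,\ 12|13\}$, so $\qs_{(1,3)}=F_{(1,3)}+F_{(2,2)}$.
\end{example}

\begin{lemma}\label{lem:order}
\begin{enumerate}[(i)]
\item Let $i<j$ and $\beta_i>\beta_j$. During any word of $W(\beta)$, row $i$ is strictly longer than row $j$ from the moment that row $j$ is created.
\item Suppose that $\ell(\delta)\le\ell(\beta)$, that $\delta_i\le\beta_i$ for $i\le\ell(\delta)$, and that $\delta_i\le\delta_j$ implies $\beta_i\le\beta_j$ whenever $i<j\le\ell(\delta)$. Then some word takes $\delta$ to $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Row $i$ cannot grow while it has the same length as row $j$. So once row $j$ is at least as long as row $i$, it remains so.

(ii) Complete the rows of $\delta$ one at a time, in decreasing lexicographic order of $(\beta_i,i)$. When row $i$ is treated, a row $j>i$ that has been treated has length at least $\beta_i$. One that has not satisfies $\beta_j<\beta_i$, and so has length $\delta_j<\delta_i$. Neither obstructs row $i$. Finally, create each remaining row $i$ by the word $12\cdots\beta_i$.
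\end{proof}

We call part (i) the \emph{row rule}. It is what justifies each list of words below.

\subsection{Collisions}
A \emph{collision} of shape $\beta$ is a pair of distinct words $v,w\in W(\beta)$ with $\run(v)=\run(w)$. Its \emph{lead} is the length of the first run. We say that $\beta$ is \emph{free} if it has no collision. By \eqref{eq:words}, $\qs_\alpha$ is \fmf\ if and only if $\alpha^*$ is free.

Call $\sigma$ \emph{closed} if each part $k\ge3$ of $\sigma$ has a part $k-1$ somewhere to its right. Part (i) of the next lemma is essentially \cite[Lemma 6.7]{BvW}. For results of the same kind as part (ii), see \cite[Lemma 4.2]{BvW} and \cite{Cheek}.

\begin{lemma}\label{lem:concat}
\begin{enumerate}[(i)]
\item Every factor of a free composition is free. A collision of shape $\beta$ gives one of shape $\beta\cdot\gamma$ with the same lead.
\item If $\sigma$ is closed, then $\sigma\cdot(1)\cdot\gamma$ is free if and only if $\sigma$ and $\gamma$ are free.
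\end{enumerate}
\end{lemma}

\begin{proof}
If $u\in W(\beta)$ and $v\in W(\gamma)$, then $uv\in W(\beta\cdot\gamma)$ and $\run(uv)=\run(u)\cdot\run(v)$. This gives (i). For (ii), the row rule and induction on $k$ show that each row of $\sigma$ of final length $k$ is complete before the row following $\sigma$ is created. So the words of shape $\sigma\cdot(1)\cdot\gamma$ are exactly the words $u|1|v$ with $u\in W(\sigma)$ and $v\in W(\gamma)$.
\end{proof}

\section{Multiplicity free quasisymmetric Schur functions}\label{sec:main}
A \emph{segment} of a composition is a maximal nonempty factor with no part equal to $1$. Thus $\gamma$ \emph{begins with the segment} $\sigma$ if $\gamma=\sigma$ or $\gamma=\sigma\cdot(1)\cdot\gamma'$ for some $\gamma'$.

\begin{theorem}\label{the:main}
Let $\alpha$ be any composition. Starting in state $C$, read the segments of $\alpha^*$ from left to right, and change state according to the table below. Here $q\ge2$ and $r\ge3$ are arbitrary, $O_2=A_2=D_3=C$, and $D_4=O_4$.
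$$\renewcommand{\arraystretch}{1.12}
\begin{array}{l|l|l}
\text{state}&\text{permitted segments}&\text{new state}\\ \hline
C&(q),\ (2,q),\ (2,2,q),\ (3,2,q)&O_q\\
&(2,2,2,q),\ (3,2,2,q)&A_q\\
&(r,2)&D_r\\
&(2,3,2),\ (3,3,2),\ (4,3,2),\ (2,2,3,2),\ (3,2,3,2)&C\\
&(3,r),\ (4,3),\ (4,4),\ (5,4)&\mathrm{end}\\ \hline
O_3&(2),\ (3,2),\ (2,3,2)&C\\
&(2,q)&O_q\\
&(2,2,q)&A_q\\
&(r)&\mathrm{end}\\ \hline
A_3&(2),\ (3,2)&C\\
&(2,q)&A_q\\
&(r)&\mathrm{end}\\ \hline
O_4&(2)&O_4\\
&(3,2)&C\\
&(r)&\mathrm{end}\\ \hline
A_4&(r)&\mathrm{end}\\ \hline
O_5&(2)&D_5\\
&(4)&\mathrm{end}\\ \hline
D_5&(r)\text{ with }r\ge4&\mathrm{end}\\ \hline
O_p,\ p\ge6&(2)&D_p
\end{array}$$
The states $A_p$ for $p\ge5$ and $D_p$ for $p\ge6$ permit no segment.

Then $\qs_\alpha$ is \fmf\ if and only if every segment is permitted in the state in which it is read, and no part, not even a $1$, follows a segment marked ``$\mathrm{end}$''.
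\end{theorem}

The states permitting no segment may be identified, and then so may the $O_p$ for $p\ge6$. This leaves nine states.

\begin{example}
The function $\qs_{(5,1,4)}$ is \fmf, although $\qs_{(5,4)}$ is not. Likewise $\qs_{(5,1,2,5)}$ is \fmf, although $\qs_{(5,1,5)}$ is not.

Next let $\beta=(2,2,2,3,1)\cdot(2,3,1)\cdots(2,3,1)\cdot(2,2,2)$, with any number of copies of $(2,3,1)$. The last segment is read in state $A_3$, so $\beta$ is not free. Deleting the first part replaces $A_3$ by $O_3$, and deleting the last part replaces the last segment by $(2,2)$. Both results are free. So there are arbitrarily long minimal forbidden factors, even with all parts at most $3$ and no two adjacent ones.
\end{example}

We prove the theorem in the next two sections.

\section{Quasisymmetric Schur functions with multiplicity}\label{sec:mult}
If the two words of a collision end in the same letter, then appending any applicable word to both gives another collision. Lemma~\ref{lem:order}(ii) tells us which shapes can be reached. If they end in different letters, we may first append a letter $k$ to both, provided that $k=1$ or $k$ exceeds both last letters. We denote this step by $+k$. Neither operation changes the lead.

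\begin{lemma}\label{lem:coll}
Each line below gives a collision of the stated shape. It extends to a collision with the same lead for each shape in the last column.
{\small
$$\renewcommand{\arraystretch}{1.12}
\begin{array}{lll|l}
&\text{shape}&\text{collision}&\text{further shapes}\\ \hline
\mathrm{(a)}&(4,2,2)&123|12|14|2,\ \ 123|14|12|2&(p,q,r),\ p\ge4,\ 2\le q\le r\\
\mathrm{(b)}&(4,3,1)&123|14|23|1,\ \ 123|12|14|3&+1:\ (4,3,2,r),\ r\ge2\\
&&&+4:\ (4,q,r),\ q\ge4\\
&&&+5:\ (p,q,r),\ p\ge5,\ q\ge3\\
\mathrm{(c)}&(5,3)&123|145|23,\ \ 123|124|35&+6:\ (p,q),\ p\ge6,\ q\ge3\\ \hline
\mathrm{(d)}&(5,5)&12|123|345|45,\ \ 12|134|235|45&(5,q),\ q\ge5\\
\mathrm{(e)}&(3,3,1)&12|13|23|1,\ \ 12|12|13|3&+1:\ (3,3,2,r),\ r\ge2\\
&&&+4:\ (3,q,r),\ q\ge4\\
\mathrm{(f)}&(3,3,3)&12|13|12|23|3,\ \ 12|12|13|23|3&(3,3,r),\ r\ge3\\
\mathrm{(g)}&(3,2,2,2,2)&12|13|2|12|1|12|2,\ \ 12|13|1|12|2|12|2&(3,2,2,2,q),\ q\ge2\\
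\mathrm{(h)}&(3,2,2,3,2)&12|13|2|12|12|13|2,\ \ 12|13|1|12|23|12|2&\\ \hline
\mathrm{(i)}&(4,5)&1|123|234|45,\ \ 1|123|245|34&+6:\ (4,q),\ q\ge6\\
\mathrm{(j)}&(2,3,3)&1|12|13|23|2,\ \ 1|12|12|23|3&+4:\ (2,3,q),(2,4,q),\ q\ge4\\
\mathrm{(k)}&(2,4,2)&1|123|24|12,\ \ 1|123|12|24&+5:\ (2,p,q),\ p\ge5,\ q\ge2\\
\mathrm{(l)}&(2,4,3)&1|123|14|23|2,\ \ 1|123|12|24|3&\\
\mathrm{(m)}&(2,3,2,2)&1|12|23|1|12|2,\ \ 1|12|13|2|12|2&(2,3,2,q),\ q\ge2\\
\mathrm{(n)}&(2,2,2,2,2)&1|12|2|12|1|12|2,\ \ 1|12|1|12|2|12|2&(2,2,2,2,q),\ q\ge2\\
\mathrm{(o)}&(2,2,2,3,2)&1|12|2|12|12|13|2,\ \ 1|12|1|12|23|12|2&
\end{array}$$}
Here $r\ge1$ is arbitrary when no condition on it is given.
\end{lemma}

\begin{proof}
Applying each word to $\emptyset$ gives the stated shape, and the bars show that the run lengths agree. The last column follows from Lemma~\ref{lem:order}(ii). For instance, (b) followed by $+5$ has shape $(5,3,1)$. This is strictly decreasing, so it can be taken to every $(p,q,r)$ with $p\ge5$ and $q\ge3$.
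\end{proof}

\begin{lemma}\label{lem:segments}
A nonempty free composition with no part equal to $1$ is one of the segments permitted in state $C$.
\end{lemma}

\begin{proof}
Throughout, $q\ge2$. All compositions $(q)$, $(2,q)$, $(3,q)$ and $(q,2)$ are permitted. Of the others with two parts, (c), (d) and (i) leave only $(4,3)$, $(4,4)$ and $(5,4)$.

With three parts, (a), (b), (e), (f), (j), (k) and (l) leave only
$$(2,2,q),\quad(3,2,q),\quad(2,3,2),\quad(3,3,2),\quad(4,3,2).$$
With four parts, both factors of length three must be in this list. This leaves $(x,2,2,q)$ and $(x,2,3,2)$ for $x\in\{2,3\}$, which are permitted, and $(x,3,2,q)$ for $x\in\{2,3,4\}$, which are excluded by (m), (e) and (b).

With five parts, the same reasoning leaves $(x,2,2,2,q)$ and $(x,2,2,3,2)$ for $x\in\{2,3\}$. These are excluded by (g), (h), (n) and (o). Hence nothing longer is free.
\end{proof}

\begin{lemma}\label{lem:next}
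Let $p\ge3$ and $\gamma_1\ge2$. Suppose that $(p)\cdot\gamma$ has no collision of lead at least $\min(p-1,3)$.
\begin{enumerate}[(i)]
\item If $p=3$, then $\ell(\gamma)=1$, or $\gamma_1=2$, or $\gamma$ begins with the segment $(3,2)$.
\item If $p=4$, then $\ell(\gamma)=1$, or $\gamma$ begins with the segment $(2)$ or $(3,2)$.
\item If $p\ge5$, then $\gamma$ begins with the segment $(2)$, or $p=5$ and $\gamma=(r)$ with $r\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:concat}(i), all other $\gamma$ are excluded by (e) and (f) if $p=3$, by (a) and (b) if $p=4$, and by (a), (b) and (c) if $p\ge5$.
\end{proof}

\section{Multiplicity free families}\label{sec:free}
We begin with two families in which a word can be recovered directly from its run lengths.

\begin{lemma}\label{lem:tworow}
Let $p\ge3$.
\begin{enumerate}[(i)]
\item The composition $(p,2,1^b)$ is free for all $b\ge0$.
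\item Let $q\ge p-1$. The words of $W(p,q)$ that begin with $12\cdots(p-2)$ have distinct run lengths, and none has run lengths $(p-2,2,q)$. In particular, $(3,q)$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is contained in \cite[Theorem 6.1]{BvW}, but the proof is short. Each word is $12$ followed by a shuffle of $121^b$ and $3\cdots p$. Every $1$ starts a run and no letter $k\ge3$ does. So the number of runs tells us whether the second $2$ starts a run, and the run lengths then locate $3,\ldots,p$.

(ii) After the given prefix, the word is a shuffle of the letters $1,\ldots,q$ of row $2$ with the letters $p-1,p$ of row $1$. Let $x\le y$ be the lengths of row $2$ when these two letters are applied, so $x\ne p-2$ and $y\ne p-1$. Number the positions of the shuffle $1,\ldots,q+2$, and let $E$ be the set of positions other than $q+2$ at which a run ends. Then $E$ is as follows.
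$$\begin{array}{l|ll}
&x=y&x<y\\ \hline
x\le p-3,\ y\le p-2&\{x+2\}&\{x+1,y+2\}\\
x\le p-3,\ y\ge p&&\{x+1,y+1\}\\
x\ge p-1,\ y\ge p&\{x\}&\{x,y+1\}
\end{array}$$
A singleton comes from the first line exactly when its element is less than $p$. A pair comes from the first line exactly when its maximum is at most $p$, and from the third exactly when its minimum is at least $p-1$. Thus $E$ determines $x$ and $y$. Run lengths $(p-2,2,q)$ would require $x\ge1$ and $E=\{2\}$, which is impossible.
\end{proof}

Next we describe how an incomplete row interacts with the rows created after it. For $2\le j\le q$, let $T_j(q,\gamma)$ be the set of words that take $(j)$ to $(q)\cdot\gamma$ and are empty or begin with $1$. We call these words \emph{tails}. The words of $W((q)\cdot\gamma)$ whose first run has length $j$ are exactly the words $12\cdots j|t$ with $t\in T_j(q,\gamma)$. Also $T_q(q,\gamma)=W(\gamma)$.

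\begin{lemma}\label{lem:tails}
\begin{enumerate}[(i)]
\item Suppose that all parts of $\pi'$ are less than $j$. A word that is empty or begins with $1$ takes $\pi\cdot(j)\cdot\pi'$ to $\pi\cdot(q)\cdot\pi'\cdot\gamma$ if and only if it lies in $T_j(q,\gamma)$.
\item If $\gamma_1\ge2$, and either $\ell(\gamma)=1$ or $\gamma_1>\gamma_2$, then every word of $T_j(q,\gamma)$ begins with an ascent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The rows of $\gamma$ are rightmost, so no other row can intercept a letter meant for one of them. A letter meant for the row growing from $j$ to $q$ is not intercepted by $\pi$, which lies to its left, nor by $\pi'$, whose rows are too short. So inserting or deleting the rows of $\pi$ and $\pi'$ does not affect the action.

(ii) The tail has a second letter, and by the row rule this letter is not $1$.
\end{proof}

We can now say what the states of Theorem~\ref{the:main} mean.

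\begin{definition}\label{def:states}
An \emph{offset pair} for $(q,\gamma)$ consists of $t'\in T_j(q,\gamma)$ and $t\in T_k(q,\gamma)$ with $2\le j<k\le q$ and $\run(t')=(k-j)\cdot\run(t)$. For $q\ge2$ and $p\ge3$ let
\begin{align*}
C&=\{\gamma\mid\gamma\text{ is free}\},\\
O_q&=\{\gamma\mid (q)\cdot\gamma\text{ has no collision of lead at least }2\},\\
A_q&=\{\gamma\in O_q\mid (q,\gamma)\text{ has no offset pair}\},\\
D_p&=\{\gamma\mid (p,2,1)\cdot\gamma\text{ is free}\}.
\end{align*}
\end{definition}

Thus $\gamma\in O_q$ exactly when $\run$ is injective on each $T_j(q,\gamma)$. Clearly $O_2=A_2=C$. Also $D_3=C$, since $(3,2)$ is closed and free. All of these sets contain $\emptyset$, in the case of $D_p$ by Lemma~\ref{lem:tworow}(i).

\begin{lemma}\label{lem:heads}
Let $q\ge2$, $b\ge1$ and $\beta=\pi\cdot(q,1^b)\cdot\gamma$.
\begin{enumerate}[(i)]
\item If $\pi\in\{\emptyset,(2),(2,2),(3,2)\}$, then $\beta$ is free if and only if $\gamma\in O_q$.
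\item If $\pi\in\{(2,2,2),(3,2,2)\}$, then $\beta$ is free if and only if $\gamma\in A_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the row following $\pi$, and let $w\in W(\beta)$. By the row rule, $R$ reaches length $2$ and all rows of $\pi$ are completed before the row following $R$ is created.

The \emph{head} of $w$ is its prefix ending with the letter that brings $R$ to length $2$, with one exception. Suppose that $\pi_1=3$ and row $1$ is incomplete at that moment. Then row $1$ has length $2$, the other rows of $\pi$ have length $1$, and the row rule forces the next letter to be a $3$, which acts on $R$. We include this letter in the head, and call the head \emph{exceptional}. This happens only if $q\ge3$.

The letters $x_1\cdots x_s$ that the head still owes to the rows of $\pi$ are $2\cdots2$ for an ordinary head, and $32\cdots2$ for an exceptional one. Put $x_{s+1}=\cdots=x_{s+b}=1$. By Lemma~\ref{lem:tails}(i), the words with head $h$ are exactly
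\begin{equation}\label{eq:form}
hB_0\,|\,x_1B_1\,|\cdots|\,x_{s+b}B_{s+b}\,|\,t,\qquad t\in T_j(q,\gamma).
\end{equation}
Here the $B_i$ are possibly empty words whose concatenation is $3\cdots j$ with $j\ge2$ if $h$ is ordinary, and $4\cdots j$ with $j\ge3$ if $h$ is exceptional. Given $h$, knowing the run lengths of \eqref{eq:form} is the same as knowing the $B_i$, and hence $j$, together with $\run(t)$. So there is a collision between words with the same head if and only if $\gamma\notin O_q$.

To compare different heads, we list them. For $\pi=\emptyset$ the only head is $12$. For $\pi=(a)\cdot\pi'$, the heads that complete row $1$ before creating row $2$ are the words $1\cdots a|h$, where $h$ is a head for $\pi'$. The remaining heads are
$$\begin{array}{l|l}
\pi&\text{heads}\\ \hline
(2)&1|12\\
(2,2)&1|12|2|12,\quad 1|12|12,\quad 1|1|12\\
(3,2)&12|13|2|12,\quad 12|13|12,\quad 12|1|13|2,\quad 12|1|123\\
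(2,2,2)&1|12|y,\quad 1|1|12|z,\quad 1|1|1|12\\
(3,2,2)&12|13|y,\quad 12|1|13|z,\quad 12|1|1|13|2,\quad 12|1|1|123
\end{array}$$
where
$$y\in\{2|12|12,\ \ 2|1|12,\ \ 12|2|12,\ \ 12|12,\ \ 1|12\},\qquad z\in\{2|2|12,\ \ 2|12,\ \ 12\}.$$
Call two heads \emph{separated} if, for some $i$ less than both their lengths, exactly one of them has an ascent at $i$. Words with separated heads cannot collide. The list shows that any two heads for the same $\pi$ are separated, except for the pair given by $y=1|12$ and $y=2|12|12$. This proves (i).

The first head of this pair owes $22$, and the second owes nothing. So words with these heads collide exactly when $B_0$ is empty in the first word and
\begin{equation}\label{eq:offset}
\run(2B_1|2B_2|1B_3|\cdots|1B_{b+2}|t)=\run(12B'_0|1B'_1|\cdots|1B'_b|t').
\end{equation}
Here $B_1\cdots B_{b+2}=3\cdots k$ and $t\in T_k(q,\gamma)$, while $B'_0\cdots B'_b=3\cdots j$ and $t'\in T_j(q,\gamma)$. The first $b+2$ runs on the left have total length $b+k$, and the first $b+1$ runs on the right have total length $b+j$. So \eqref{eq:offset} implies that $t',t$ is an offset pair.

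Conversely, given an offset pair, take $B_1=3\cdots(j+1)$, $B_{b+2}=(j+2)\cdots k$ and $B'_0=3\cdots j$, with all other blocks empty. Both sides of \eqref{eq:offset} then equal $(j,1^b,k-j)\cdot\run(t)$. Thus \eqref{eq:offset} has a solution if and only if $(q,\gamma)$ has an offset pair, and (ii) follows.
\end{proof}

\begin{lemma}\label{lem:sporadic}
The compositions $(4,3)$, $(4,4)$, $(5,4)$, $(2,3,2)$, $(3,3,2)$, $(4,3,2)$, $(2,2,3,2)$ and $(3,2,3,2)$ are free.
\end{lemma}

\begin{proof}
By \cite[Theorem 5.1]{BvW}, $\qs_{(3,4)}$, $\qs_{(4,4)}$ and $\qs_{(4,5)}$ are \fmf. This gives the first three.

A word of shape $(3,3,2)$ or $(4,3,2)$ arises from one of the five words of shape $(3,3)$ or $(4,3)$ by inserting a $1$ somewhere after the second $2$, and then appending a $2$. For $(3,3,2)$ we obtain
$$\begin{array}{llll}
123|123|12,&123|12|13|2,&12|13|23|12,&12|13|2|13|2,\\
12|123|3|12,&12|123|13|2,&12|12|13|3|2,&1|123|23|12,\\
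1|123|2|13|2,&1|12|23|3|12,&1|12|23|13|2,&1|12|2|13|3|2,
\end{array}$$
and for $(4,3,2)$ we obtain
$$\begin{array}{llll}
1234|123|12,&1234|12|13|2,&123|14|23|12,&123|14|2|13|2,\\
123|124|3|12,&123|124|13|2,&123|12|14|3|2,&12|134|23|12,\\
12|134|2|13|2,&12|13|24|3|12,&12|13|24|13|2,&12|13|2|14|3|2.
\end{array}$$
Neither list contains a collision.

Now let $\pi\in\{(2,2),(3,2)\}$. In a word of shape $\pi\cdot(3,2)$, row $3$ reaches length $2$ before row $4$ is created. So the word begins with one of the ordinary heads for $\pi$, which are pairwise separated, or else $\pi=(3,2)$ and it begins with $12|1|12$.

After an ordinary head there remain one $1$, one $3$ and some letters $2$. The $3$ must precede the first $2$ that follows the $1$. If the $3$ precedes the $1$, then exactly two of the remaining letters exceed their predecessors, namely the $3$ and the $2$ just after the $1$. Otherwise the $3$ comes directly after the $1$ and is the only such letter. In both cases the ascents determine the word.

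The words of shape $(3,2,3,2)$ that begin with $12|1|12$ are
$$12|1|123|3|2|12,\quad 12|1|123|3|12|2,\quad 12|1|123|13|2|2,\quad 12|1|12|13|3|2|2.$$
Their run lengths are distinct, and $12|1|123$ is separated from every ordinary head. The last word could only collide with a word beginning with $12|1|13|23$, but such a word has a further ascent. Hence $\pi\cdot(3,2)$ is free, and so is its factor $(2,3,2)$.
\end{proof}

\begin{lemma}\label{lem:D}
Let $p\ge4$, $b\ge1$ and $\gamma_1\ge2$. Then $(p,2,1^b)\cdot\gamma$ is free if and only if either $p=4$ and $\gamma\in O_4$, or $p=5$ and $\gamma=(r)$ with $r\ge4$.
\end{lemma}

\begin{proof}
Write $T_j=T_j(p,\gamma)$. By the row rule and Lemma~\ref{lem:tails}(i), the words of this shape are the words $u|t$ with $u\in W(j,2,1^b)$, $t\in T_j$ and $3\le j\le p$. So a necessary condition for freeness is that
\begin{equation}\label{eq:inj}
\run\text{ is injective on }T_j\text{ for each }j\ge3.
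\end{equation}
If $p\ge5$ it is also necessary that $\gamma_1\ne2$, because of the collision
$$123|14|2|1^{b-1}|15|12\,v,\qquad 123|12|1^b|14|25\,v$$
of shape $(p,2,1^b,2)$. Here $v=6\cdots p$, and each letter of $1^{b-1}$ and $1^b$ is a run.

We claim that these conditions suffice. Assume them. By Lemmas~\ref{lem:next} and \ref{lem:tails}(ii), every tail begins with an ascent, and either $p=4$, or $p=5$ and $\gamma=(r)$ with $r\ge4$. Suppose that $u'|t'$ and $u|t$ have the same run lengths, where $t'\in T_j$, $t\in T_k$ and $j\le k$. If $j=k$, the words are equal by Lemma~\ref{lem:tworow}(i) and \eqref{eq:inj}. If $j<k$, then a run of $t'$ ends at position $k-j$, so $k-j\ge2$. This forces $p=k=5$, $j=3$ and $\run(123|t')=(3,2,r)$, contrary to Lemma~\ref{lem:tworow}(ii). The claim follows.

For $p=5$ and $\gamma=(r)$ with $r\ge4$, condition \eqref{eq:inj} holds by Lemma~\ref{lem:tworow}(ii). This settles $p\ge5$.

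For $p=4$ it remains to show that \eqref{eq:inj} implies injectivity on $T_2$. We use the three cases of Lemma~\ref{lem:next}(ii).
\begin{description}
\item[Case $\gamma=(r)$, $r\ge3$] Apply Lemma~\ref{lem:tworow}(ii).
\item[Case $\gamma$ begins with the segment $(3,2)$] Since $T_4=W(\gamma)$, the composition $\gamma$ is free. As $(4,3,2)$ is closed and free, $(4)\cdot\gamma$ is free by Lemma~\ref{lem:concat}.
\item[Case $\gamma$ begins with the segment $(2)$] By the row rule, a tail in $T_2$ begins with $13|2$ or $134|2$. Deleting this $3$ gives a tail in $T_3$. Two distinct tails in $T_2$ with the same run lengths begin in the same way, and so give two distinct tails in $T_3$ with the same run lengths.\qedhere
\end{description}
\end{proof}

We now have everything needed for the classification.

\begin{proof}[Proof of Theorem~\ref{the:main}]
Let $X$ be one of the sets in Definition~\ref{def:states}. By that definition and Lemma~\ref{lem:heads}, $X$ has the form $\{\gamma\mid\tau\cdot\gamma\text{ is free}\}$, so it is closed under taking prefixes. Moreover, $(1)\cdot\gamma\in X$ if and only if $\gamma\in X$. For $C$ this is Lemma~\ref{lem:concat}(ii) with $\sigma=\emptyset$. For the other sets it holds because the conclusions of Lemmas~\ref{lem:tworow}(i), \ref{lem:heads} and \ref{lem:D} do not depend on $b$. In particular, Lemma~\ref{lem:D} gives $D_4=O_4$.

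We show that $X$ is the set of compositions accepted by the table when it is started in state $X$. By induction on length, it suffices to check the following for each segment $\sigma$.
\begin{itemize}
\item If $\sigma$ is not permitted, then $\sigma\notin X$.
\item If $\sigma$ is marked ``end'', then $\sigma\in X$ and $\sigma\cdot(1)\notin X$.
\item If $\sigma$ leads to $Y$, then $\sigma\cdot(1)\cdot\gamma\in X$ if and only if $\gamma\in Y$. Taking $\gamma=\emptyset$ then also gives $\sigma\in X$.
\end{itemize}

\noindent\textbf{Case $X=C$.} Lemma~\ref{lem:segments} excludes the segments that are not permitted. The first two lines of the table are Lemma~\ref{lem:heads}, and the third is the definition of $D_r$. The segments in the fourth line are closed, and they are free by Lemma~\ref{lem:sporadic}, so Lemma~\ref{lem:concat}(ii) applies. Those in the fifth line are free by Lemmas~\ref{lem:tworow}(ii) and \ref{lem:sporadic}. They cannot be followed by a $1$, by (b) and (e).

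\smallskip
\noindent\textbf{Case $X=D_p$, $p\ge5$.} This is Lemma~\ref{lem:D}.

\smallskip
\noindent\textbf{Case $X=O_p$, $p\ge3$.} Let $\delta$ begin with the segment $\sigma$. If $\delta_1=2$, then every word of shape $(p)\cdot\delta$ begins with $12$, so $\delta\in O_p$ if and only if $(p)\cdot\delta\in C$. Thus $\sigma$ behaves in state $O_p$ as $(p)\cdot\sigma$ does in state $C$, and this is what the table says.

If $\delta_1\ge3$ and $\delta\in O_p$, then Lemma~\ref{lem:next} and (d) leave three possibilities.
\begin{itemize}
\item $p\in\{3,4\}$ and $\delta=(r)$. This lies in $O_p$ by Lemma~\ref{lem:tworow}(ii).
\item $p=5$ and $\delta=(4)$. This lies in $O_5$ by Lemma~\ref{lem:sporadic}.
\item $p\in\{3,4\}$ and $\sigma=(3,2)$. Let $\delta=(3,2,1)\cdot\gamma$. If $\gamma$ is free, then so is $(p)\cdot\delta$ by the case $X=C$, and so $\delta\in O_p$. Conversely, if $\delta\in O_p$, then $\gamma$ is a factor of the free composition $(p,1)\cdot\delta$.
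\end{itemize}

\noindent\textbf{Case $X=A_3$.} Since $A_3\subseteq O_3$, we need only consider the segments permitted in $O_3$. An offset pair has $j=2$ and $k=3$, so the first run of $t'$ has length $1$. By Lemma~\ref{lem:tails}(ii), the segments $(2)$, $(3,2)$ and $(r)$ therefore behave as they do in $O_3$. The segments $(2,3,2)$ and $(2,2,q)$ are excluded by the following offset pairs.
$$\begin{array}{lll}
(2,3,2):&t'=1|13|23|12|2,&t=12|12|13|2,\\
(2,2,q):&t'=1|13|2|12|2\cdots q,&t=12|1|12|2\cdots q.
\end{array}$$

It remains to consider $\delta=(2,q,1)\cdot\gamma$. We know that $\delta\in O_3$ if and only if $\gamma\in O_q$. An offset pair for $(3,\delta)$ amounts to two words of shape $(3,2,q,1)\cdot\gamma$ with run lengths $(2,1)\cdot c$ and $(3)\cdot c$ for some $c$. By the list of heads for $\pi=(3,2)$, the first word has head $12|1|13|2$ or $12|1|123$, and the second has head $123|12|12$ or $123|1|12$. Comparing $c_1$ forces the heads to be $12|1|13|2$, which owes one $2$, and $123|12|12$, which owes nothing.

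Delete the prefixes $12|1|13$ and $123|12$. By \eqref{eq:form}, the condition that remains is exactly \eqref{eq:offset} with $b=1$. So $(3,\delta)$ has an offset pair if and only if $(q,\gamma)$ has one. Hence $\delta\in A_3$ if and only if $\gamma\in A_q$.

\smallskip
\noindent\textbf{Case $X=A_p$, $p\ge4$.} Again $A_p\subseteq O_p$. We have the following offset pairs, all with $j=2$ and $k=4$. Here $v=5\cdots p$, which is empty if $p=4$.
$$\begin{array}{lll}
p\ge4,\ \sigma=(2):&t'=13|24\,v,&t=12\,v,\\
p=4,\ \sigma=(3,2):&t'=13|24|13|2,&t=12|13|2,\\
p=5,\ \sigma=(4):&t'=13|245|34,&t=125|34.
\end{array}$$
This leaves only $p=4$ and $\sigma=(r)$ with $r\ge3$, followed by nothing. By Lemma~\ref{lem:tails}(ii), an offset pair for $(4,(r))$ would have $j=2$ and $k=4$. It would then give a word of $W(4,r)$ with run lengths $(2,2,r)$, contrary to Lemma~\ref{lem:tworow}(ii). So $(r)\in A_4$.

\smallskip
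All states have been checked. The theorem is the statement for $X=C$, by \eqref{eq:words}.
\end{proof}

\section{Counting multiplicity free quasisymmetric Schur functions}\label{sec:count}
The table treats all parts of size at least $6$ alike, which gives the following.

\begin{corollary}
Replacing every part of $\alpha$ larger than $6$ by $6$ does not change whether $\qs_\alpha$ is \fmf.
\end{corollary}

The number $6$ cannot be lowered, since $\qs_{(4,5)}$ is \fmf\ and $\qs_{(4,6)}$ is not.

Now let $a_n$ be the number of compositions $\alpha$ of $n$ for which $\qs_\alpha$ is \fmf. The table gives $a_n=2^{n-1}$ for $1\le n\le6$, followed by $a_7=63$ and $a_8=119$.

\begin{corollary}
The series $\sum_n a_nx^n$ is rational, and $a_n\sim\kappa\rho^n$ for some $\kappa>0$. Here $\rho\approx1.785$ is the reciprocal of the least positive root of $\det((1-x)I-xN)$, where
{\small
$$N=\begin{pmatrix}
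f&x^3+x^5+x^7+x^8&x^9+x^{10}&x^4+2x^6+x^8+x^9\\
x^2+x^4+x^5+x^6+x^7&x^5&x^7&x^6\\
x^2+x^4+x^5&0&x^5&0\\
x^5&0&0&x^2
\end{pmatrix}$$}
and $f=x^2+x^4+x^5+x^6+2x^7+2x^8+3x^9+x^{10}$.
\end{corollary}

\begin{proof}
Put $G_X=\sum_{\gamma\in X}x^{|\gamma|}$ and $G_{\mathrm{end}}=0$. By the proof of Theorem~\ref{the:main},
$$G_X=1+xG_X+\sum_\sigma x^{|\sigma|}\bigl(1+xG_{Y(\sigma)}\bigr),$$
where $\sigma$ ranges over the segments permitted in $X$ and $Y(\sigma)$ is the new state. These are nine linear equations with rational coefficients, so $G_C$ is rational.

No cycle of the table can be reached from a state other than $C,O_3,A_3,O_4$, so the series of the other states have no pole except $1$. Hence the column vector $G$ with entries $G_C,G_{O_3},G_{A_3},G_{O_4}$ satisfies $G=x(I+N)G+P$. The entries of $P$ have nonnegative coefficients, constant term $1$, and no pole except $1$.

The transfer matrix $x(I+N)$ is irreducible, and it is aperiodic because its diagonal entries contain the term $x$. By Perron--Frobenius theory \cite[Sections V.5 and V.6]{FS}, every entry of $(I-x(I+N))^{-1}$ has a unique dominant singularity. It is a simple pole at the least positive root of the determinant, which is numerically $0.5602$ to four places. The asymptotic formula follows.
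\end{proof}

\section{Further directions}\label{sec:further}
Bessenrodt and van Willigenburg also ask which of the skew quasisymmetric Schur functions of \cite{SQS} are \fmf. We have not solved that problem. In our terms it concerns the words taking $\delta$ to $\beta$, for an arbitrary $\delta$ in place of $\emptyset$. Completing the rows of $\delta$ first shows that the remaining rows of $\beta$ must form a free composition, so Theorem~\ref{the:main} gives a necessary condition. A full answer would have to account for the cells still owed to the rows of $\delta$.

One may also ask whether, for each fixed $m$, the compositions $\alpha$ for which all coefficients of $\qs_\alpha$ are at most $m$ are recognized by a table with finitely many states.

\end{document}
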